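# Sharp Euclidean Separation Rates for Testing Convex Hypotheses in $\mathbb R^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the minimax Euclidean separation distance for testing whether the mean of a Gaussian vector with covariance $\mathbb I_d/n$ lies in a closed convex set $\mathcal C\subsetneq\mathbb R^d$. Blanchard, Carpentier and Gutzeit determined its worst-case order up to powers of $\ln d$. We remove these factors. The worst case lies between $0.300\sqrt{d/n}$ and $0.5\sqrt{d/n}$, up to terms of order $1/\sqrt n$, and for $R$-rounded sets we determine it within a factor $2$, uniformly in $R$. The orthant is not a worst case: its exact rate is $\sqrt{d/n}\,(\ln d)^{-3/2}$. Finally, an arbitrarily small fixed dilation of $\mathcal C$ can change the rate from $\sqrt{d/n}$ to $1/\sqrt n$, and both rates occur for sets with identical local geometry. So no local or dilation-stable quantity describes the rate for all convex sets.

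## 1. Introduction

Let $\mathcal C$ be a closed convex subset of $\mathbb R^d$ and suppose that we observe
$$X=\mu+\frac1{\sqrt n}\,\epsilon,\tag{1.1}$$
with $\mu$ unknown and $\epsilon$ standard Gaussian. This paper concerns the testing problem
$$H_0:\ \mu\in\mathcal C\qquad\text{vs.}\qquad H_\rho:\ \operatorname{dist}(\mu,\mathcal C)\ge\rho,\tag{1.2}$$
and the smallest Euclidean distance $\rho^*(\mathcal C)$ at which it can be solved with a prescribed total error probability.

When $\mathcal C$ is a point, the classical answer is of order $d^{1/4}/\sqrt n$ [1, 11]. The systematic study of general $\mathcal C$ is due to Blanchard, Carpentier and Gutzeit [3]. They proved
$$\frac1{\sqrt n}\lesssim\rho^*(\mathcal C)\lesssim\sqrt{\frac dn}.\tag{1.3}$$
Building on the moment matching of Juditsky and Nemirovski [12], they showed that the orthant comes within a factor $(\ln d)^{3/2}$ of the right-hand side. For sets with an $R$-rounded boundary they obtained a refined upper bound, which they matched up to a factor of at most $(\ln d)^3$. They also asked for a geometric concept, possibly a localised form of rounding, that describes $\rho^*(\mathcal C)$ for every $\mathcal C$.

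Related work treats null hypotheses given by quadratic functionals [5], alternatives restricted to a cone [19], and the power of the likelihood ratio test [9]. Closer to (1.2) is tolerant testing [13]. The priors of Cai and Low [4] for the $\ell_1$-norm imply, by the Cauchy–Schwarz inequality, that a suitable $\ell_1$-ball has $\rho^*\gtrsim\sqrt{d/(n\ln d)}$. This is the largest lower bound for a convex null hypothesis that we know how to extract from the literature. Lower bounds without a logarithmic loss are known for estimating worst-case functionals in Hölder classes [14, 16], but no convexity is required there.

In Section 3 we show that (1.3) is sharp without logarithms, lower the leading constant of the upper bound from $2$ to $1/2$, and find the exact rate for the orthant. Section 4 gives the exact worst-case rate under $R$-rounding. In Section 5 we rule out local and dilation-stable answers to the question raised in [3]. All proofs are in Section 6.

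## 2. Setting

Let $d\in\mathbb N$, $n>0$ and $\eta\in(0,1)$. Throughout, $\mathcal C\subsetneq\mathbb R^d$ is nonempty, closed and convex. We write $\|\cdot\|$ for the Euclidean norm, $B(z,r)$ and $\overline B(z,r)$ for open and closed balls, and $\mathcal A_\rho=\{x:\operatorname{dist}(x,\mathcal C)\ge\rho\}$. The minimax separation distance is
$$\rho^*(\mathcal C)=\rho^*(\mathcal C,n)=\inf\Big\{\rho>0\ \Big|\ \exists\text{ test }\varphi:\ \sup_{\mu\in\mathcal C}\mathbb P_\mu(\varphi=1)+\sup_{\mu\in\mathcal A_\rho}\mathbb P_\mu(\varphi=0)\le\eta\Big\}.$$
The symbols $\lesssim,\gtrsim,\asymp$ hide positive constants that depend only on $\eta$. The same dependence is allowed for $w(\eta)$, whose value may differ between statements.

Multiplying $X$ by $\sqrt n$ shows that
$$\rho^*(\mathcal C,n)=n^{-1/2}\rho^*(\sqrt n\,\mathcal C,1).\tag{2.1}$$
Comparing a boundary point of $\mathcal C$ with a point on an outer normal ray gives the two-point bound
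$$\rho^*(\mathcal C)\ge 2\,\Phi^{-1}(1-\eta/2)/\sqrt n,\tag{2.2}$$
where $\Phi$ is the standard normal distribution function.

## 3. A Sharper Guarantee and the Hardest Cases

We begin with an upper bound that needs no assumption on $\mathcal C$.

**Theorem 3.1.** *For every $\mathcal C$,*
$$\rho^*(\mathcal C)\le\frac12\sqrt{\frac dn}+\frac{18}{\sqrt{\eta n}}.$$

**Remark 3.2.** The test corrects $\operatorname{dist}(X,\mathcal C)$ by the divergence of $x\mapsto x-\Pi_{\mathcal C}(x)$, where $\Pi_{\mathcal C}$ is the metric projection. For a polyhedron, this divergence is the codimension of the face on which the projection lands. Corrections by the divergence go back to Stein [18], and Cox and Shi [6] calibrate tests of linear inequalities by this codimension.

The order $\sqrt{d/n}$ is attained by one set for all $n$ simultaneously.

**Theorem 3.3.** *Let $\kappa=\big(\frac{\sqrt5-1}{2}\big)^{5/2}=0.3002\ldots$ For all $d$ and $\eta$ there is a polyhedral cone $\mathcal C\subsetneq\mathbb R^d$ such that, for all $n$,*
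$$\rho^*(\mathcal C)\ge\kappa\sqrt{\frac dn}-\frac{w(\eta)}{\sqrt n},$$
*and therefore, by (2.2) and Theorem 3.1,*
$$\rho^*(\mathcal C)\asymp\sqrt{d/n}.$$

The proof splits a spherical code at random into two halves that look alike after noise is added. The underlying estimate is a form of the soft covering argument of information theory [10, 21]. Randomly signed packings also appear in [14, 16].

The orthant, in contrast, cannot witness the sharpness of (1.3).

**Theorem 3.4.** *Let $\mathcal C_{\mathrm O}=(-\infty,0]^d$. If $d\ge(5/\eta)^9$, then*
$$\rho^*(\mathcal C_{\mathrm O})\le\frac{265}{(\ln d)^{3/2}}\sqrt{\frac dn}.$$
*Moreover, for all $d\ge2$ and $\eta\in(0,1)$,*
$$\rho^*(\mathcal C_{\mathrm O})\asymp\frac1{(\ln d)^{3/2}}\sqrt{\frac dn}.$$

**Remark 3.5.** The new part is the upper bound. The lower bound is [3, Theorem 3.6] when $\eta<8/9$; we include a short proof along the same lines for all $\eta$. Unbiased estimation of a smooth surrogate is a known way to gain a logarithm [4, 12, 15]. Our surrogate does not approximate the distance. It is bounded on the null half-line and grows rapidly outside it, like the Chebyshev polynomials used in [20].

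## 4. The Exact Effect of Rounding

We recall the smoothness property introduced in [3].

**Definition 4.1.** Let $R>0$. The set $\mathcal C$ is *$R$-rounded* if every $x\in\partial\mathcal C$ lies in a closed ball of radius $R$ contained in $\mathcal C$.

The worst case among such sets is governed by
$$\psi_R=\frac12\Big(\sqrt{R^2+\frac dn}-R\Big)\asymp\min\Big(\sqrt{\frac dn},\frac d{nR}\Big).$$

**Theorem 4.2.** *If $\mathcal C$ is $R$-rounded, then*
$$\rho^*(\mathcal C)\le\psi_R+\frac{18}{\sqrt{\eta n}}.$$

**Theorem 4.3.** *For all $d,n,R$ and $\eta$ there is an $R$-rounded compact convex set $\mathcal C$ with*
$$\rho^*(\mathcal C)\ge\frac12\psi_R-\frac{w(\eta)}{\sqrt n},$$
*and therefore, by (2.2) and Theorem 4.2,*
$$\rho^*(\mathcal C)\asymp\max\Big(\frac1{\sqrt n},\ \min\Big(\sqrt{\frac dn},\frac d{nR}\Big)\Big).$$

As $R$ varies, every rate allowed by (1.3) is thus attained up to constants.

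## 5. Discussion

It remains to ask which property of a given set determines its rate. Call $\mathcal C$ and $\mathcal C'$ *$\ell$-locally congruent* if for every $x\in\mathbb R^d$ there is an isometry $G$ with
$$G\big(\mathcal C\cap B(x,\ell)\big)=\mathcal C'\cap B(Gx,\ell),$$
and the same holds with $\mathcal C$ and $\mathcal C'$ exchanged. Such sets cannot be told apart by their pieces of radius $\ell$.

**Theorem 5.1.** *For all $\delta\in(0,1]$ and $\eta\in(0,1)$ there are $c,w,d_0>0$, depending only on $\delta$ and $\eta$, with the following property. For all $d\ge d_0$ and all $n$ there are convex bodies $\mathcal C,\mathcal C'\subset\mathbb R^d$ such that*

1. *$\rho^*(\mathcal C)\ge c\sqrt{d/n}$;*
2. *$\rho^*((1+\delta)\mathcal C)\le w/\sqrt n$;*
3. *$\rho^*(\mathcal C')\le w/\sqrt n$, and $\mathcal C,\mathcal C'$ are $c\sqrt{d/n}$-locally congruent.*

By (2.1), the second statement also says that multiplying the sample size by $(1+\delta)^2$ moves the same null hypothesis from the slowest possible rate to the fastest. The bodies are balls with disjoint caps removed, as in Dudley's entropy bound [7].

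**Corollary 5.2.** *Take $c,d_0$ from Theorem 5.1 with $\delta=1$, and fix $d\ge d_0$ and $n$. Let $F$ be a positive function on convex bodies with one of the following properties:*

- *$F$ takes equal values on $c\sqrt{d/n}$-locally congruent bodies;*
- *$F(\mathcal C)\lesssim F(2\mathcal C)$ for all $\mathcal C$.*

*If $\Lambda^{-1}F\le\rho^*\le\Lambda F$ on all convex bodies, then $\Lambda\gtrsim d^{1/4}$.*

By (1.3), the constant function $F=d^{1/4}/\sqrt n$ already achieves $\Lambda\asymp d^{1/4}$. In the worst case, therefore, no description through curvature or rounding at scales below $c\sqrt{d/n}$ does better than ignoring $\mathcal C$. The same holds for any quantity that is monotone under dilation, such as the Gaussian width, the metric entropy or the estimation rate. The corollary does not exclude formulas of a different kind, and we do not provide one.

We also leave open the exact leading constant, which lies in $[\kappa,1/2]$. Closing this gap has consequences for spherical codes. Suppose that $U$ is a set of unit vectors with pairwise inner products at most $\beta$, and that $|U|\ge(1+s)^{d/2}$ for some fixed $s>0$. Lemma 6.2 below then yields a polytope with $\rho^*\ge(1-\beta-o(1))\sqrt{sd/n}$. At $\beta=1/2$, Theorem 3.1 thus recovers Rankin's bound $2^{d/2+o(d)}$ on the kissing number. If $\kappa$ were the true constant, the classical bound of Lemma 6.1 would have the optimal exponent at $\beta=(\sqrt5-1)/2$. To our knowledge this is open; see [17] for the present upper bounds.

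## 6. Proofs

By (2.1), we take $n=1$ throughout.

### 6.1. General Preparations

#### 6.1.1. Techniques for Lower Bounds

For a prior $\nu$, let $\mathbb P_\nu$ be the law of $X$ when $\mu\sim\nu$, and let $\mathrm{TV}(P,Q)=\sup_A|P(A)-Q(A)|$. If $\nu_0$ is supported in $\mathcal C$ and $\nu_1$ in $\mathcal A_\rho$, every test has total error at least $1-\mathrm{TV}(\mathbb P_{\nu_0},\mathbb P_{\nu_1})$. Hence
$$\mathrm{TV}(\mathbb P_{\nu_0},\mathbb P_{\nu_1})<1-\eta\quad\Longrightarrow\quad\rho^*(\mathcal C)\ge\rho.\tag{6.1}$$
We call two finite sets *indistinguishable* if the uniform priors on them satisfy the premise of (6.1).

The first lemma is the classical bound of Chabauty, Shannon and Wyner.

**Lemma 6.1.** *For $d\ge2$ and $\beta\in(0,1)$ there is a finite set $U\subset\mathbb R^d$ of unit vectors with pairwise inner products at most $\beta$ and $|U|\ge(1-\beta^2)^{-(d-1)/2}$.*

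**Proof.** Take $U$ maximal. Then the caps $\{x:\langle x,u\rangle>\beta\}$, $u\in U$, cover the unit sphere. With $a=\sqrt{1-\beta^2}$ and $y\in\mathbb R^{d-1}$, each cap has area
$$\int_{\|y\|<a}\frac{dy}{\sqrt{1-\|y\|^2}}\le a^{d-1}\int_{\|y\|<1}\frac{dy}{\sqrt{1-\|y\|^2}}.$$
The last integral is the area of a hemisphere, and the claim follows. $\square$

**Lemma 6.2.** *Let $c_\eta=\sqrt{2/(1-\eta)}+\ln\big(8/(1-\eta)^2\big)$ and $r>0$. If a finite set $U\subset\mathbb R^d$ of unit vectors satisfies*
$$\ln|U|\ge\frac d2\ln\Big(1+\frac{r^2}d\Big)+c_\eta\sqrt d,$$
*then there are disjoint nonempty $U_0,U_1\subset U$ such that $rU_0$ and $rU_1$ are indistinguishable.*

**Proof.** Put $s=r^2/d$, $I=\frac d2\ln(1+s)$ and $t=\sqrt{2d/(1-\eta)}$. Choose distinct $u_1,\dots,u_N\in U$ with $N$ even and $N\ge|U|/2$. By assumption, $e^{I+t}/N\le(1-\eta)^2/4$.

Let $p_j$ and $q$ be the densities of $\mathcal N(ru_j,\mathbb I_d)$ and $\mathcal N(0,(1+s)\mathbb I_d)$. At $X=ru_j+\epsilon$ we have
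$$\ln\frac{p_j(X)}{q(X)}=I+\frac{s(d-\|\epsilon\|^2)+2r\langle u_j,\epsilon\rangle}{2(1+s)}.$$
This variable has mean $I$ and variance $\frac{d(s^2+2s)}{2(1+s)^2}\le\frac d2$. By Chebyshev's inequality, the truncation $\tilde p_j=p_j\mathbf 1\{p_j\le e^{I+t}q\}$ satisfies
$$\int(p_j-\tilde p_j)\le\frac d{2t^2}=\frac{1-\eta}4.$$

For each $i\le N/2$, send one of $u_{2i-1},u_{2i}$ to $U_0$ and the other to $U_1$, according to independent uniform signs $\xi_i$. The total variation distance between the two mixtures is $\frac1N\int|\sum_i\xi_i(p_{2i-1}-p_{2i})|$. We truncate and apply the Cauchy–Schwarz inequality, first in $\xi$ and then in $x$. The expected distance is at most
$$\frac{1-\eta}4+\frac1N\int\Big(\sum_j\tilde p_j^{\,2}\Big)^{1/2}\le\frac{1-\eta}4+\frac1N\int\Big(e^{I+t}q\sum_jp_j\Big)^{1/2}\le\frac{1-\eta}4+\sqrt{\frac{e^{I+t}}N}.$$
This is at most $\frac34(1-\eta)$, so some choice of signs works. $\square$

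**Lemma 6.3.** *Let $d\ge2$, $0<r\le3d$ and $w_0=6+4c_\eta$. There are $\beta\in(0,1)$ and finite nonempty sets $U_0,U_1\subset\mathbb R^d$ of unit vectors such that $rU_0$ and $rU_1$ are indistinguishable, $\langle u,u'\rangle\le\beta$ for all $u\in U_1$, $u'\in U_0$, and*
$$1-\beta^2\ge\frac d{d+r^2}\Big(1-\frac{w_0}{\sqrt d}\Big).$$

**Proof.** With $s=r^2/d$, define $\beta$ by $(1-\beta^2)^{-(d-1)/2}=(1+s)^{d/2}e^{c_\eta\sqrt d}$, and apply Lemmas 6.1 and 6.2. Since $\ln(1+s)\le\sqrt s\le3\sqrt d$ and $d-1\ge d/2$,
$$(1+s)(1-\beta^2)=\exp\Big(-\frac{\ln(1+s)+2c_\eta\sqrt d}{d-1}\Big)\ge1-\frac{w_0}{\sqrt d}.\qquad\square$$

#### 6.1.2. Gaussian Inequalities

We use the tail bound $1-\Phi(t)\le e^{-t^2/2}$ for $t\ge0$, and two further facts.

First, let $F\ge0$ be $1$-Lipschitz and $s^2=\mathbb EF(X)^2$. The Gaussian Poincaré inequality gives
$$\mathbb E(F(X)-s)^2=2s\big(s-\mathbb EF(X)\big)\le2\operatorname{Var}F(X)\le2.\tag{6.2}$$

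Second, let $h:\mathbb R^d\to\mathbb R^d$ be Lipschitz, so that its derivative $\nabla h$ exists almost everywhere. Stein's identity [18] states that $\mathbb E\operatorname{div}h(X)=\mathbb E\langle\epsilon,h(X)\rangle$. Bellec and Zhang [2, Theorem 2.2] prove
$$\operatorname{Var}\operatorname{div}h(X)\le\mathbb E\operatorname{tr}\big((\nabla h(X))^2\big)+\mathbb E\|\nabla h(X)\epsilon\|^2.$$
If $h$ is $1$-Lipschitz, it follows that
$$|\operatorname{div}h|\le d\qquad\text{and}\qquad\operatorname{Var}\operatorname{div}h(X)\le2d.\tag{6.3}$$

### 6.2. Proofs for Section 3

#### 6.2.1. Proof of Theorem 3.1

We prove a more general statement, whose case $R=0$ is the theorem. If $K$ is nonempty, closed and convex, $R\ge0$ and $\mathcal C=K+\overline B(0,R)$, then
$$\rho^*(\mathcal C)\le\psi_R+18/\sqrt\eta.\tag{6.4}$$

**1. Two observable quantities.** Let $\Pi$ be the projection onto $K$. The map $h(x)=x-\Pi(x)$ is $1$-Lipschitz. Define
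$$S=\|h(X)\|,\qquad V=\frac{\operatorname{div}h(X)}{\sqrt d},\qquad s=(\mathbb ES^2)^{1/2},\qquad v=\mathbb EV,$$
and put $m=\mathbb Eh(X)$ and $D=\operatorname{dist}(\mu,K)$.

Since $K$ is closed and convex, $\mu-m=\mathbb E\Pi(X)$ lies in $K$. Hence $\|m\|\ge D$. By Stein's identity, $\sqrt d\,v=\mathbb E\langle\epsilon,h(X)-m\rangle$, and the Cauchy–Schwarz inequality gives $v^2\le s^2-\|m\|^2$. Writing $M=\sqrt{s^2-v^2}$, we obtain
$$D\le\|m\|\le M.\tag{6.5}$$

For a bound in the other direction, we use $\langle h(X),\Pi(\mu)-\Pi(X)\rangle\le0$ together with the identity $\Pi(\mu)-\Pi(X)=h(X)-\epsilon-h(\mu)$. Taking expectations,
$$s^2-\sqrt d\,v\le\langle m,h(\mu)\rangle\le MD.$$
Thus $M^2-MD\le\sqrt d\,v-v^2\le d/4$, and so
$$M\le\tfrac12\big(D+\sqrt{D^2+d}\big).\tag{6.6}$$

**2. The test.** Put $M_0=R+\psi_R=\frac12(R+\sqrt{R^2+d})$ and $t=4/\sqrt\eta$. Define
$$T=S-\sqrt{M_0^2+V^2},\qquad\tau=\sqrt{M^2+v^2}-\sqrt{M_0^2+v^2},\qquad\varphi=\mathbf 1\{T\ge t\}.$$
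Since $s^2=M^2+v^2$, we have $|T-\tau|\le|S-s|+|V-v|$. By (6.2) and (6.3), $\mathbb E(T-\tau)^2\le8$. Therefore $\mathbb P_\mu(|T-\tau|\ge t)\le\eta/2$ for every $\mu$.

**3. The errors.** If $\mu\in\mathcal C$, then $D\le R$. By (6.6), $M\le M_0$ and hence $\tau\le0$.

If $\operatorname{dist}(\mu,\mathcal C)\ge\psi_R+18/\sqrt\eta$, then (6.5) gives $M\ge D\ge M_0+18/\sqrt\eta$. The function $x\mapsto\sqrt{x^2+v^2}$ is convex and $v^2\le d\le4M_0^2$, so
$$\tau\ge\frac{M_0(M-M_0)}{\sqrt{M_0^2+v^2}}\ge\frac{18}{\sqrt{5\eta}}\ge2t.$$
Each error probability is thus at most $\eta/2$. $\square$

#### 6.2.2. Proof of Theorem 3.3

For $d\le2$ the lower bound is vacuous once $w(\eta)\ge1$, and any half-space will do. Let $k=d-1\ge2$ and $g=(\sqrt5-1)/2$, so that $1-g=g^2$ and $1/(1+g)=g$.

Apply Lemma 6.3 in $\mathbb R^k$ with $r=\sqrt{gk}$. It gives $\beta^2\le g^2+gw_0/\sqrt k$, so $\beta\le g+w_0/(2\sqrt k)$ and
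$$r(1-\beta)\ge\kappa\sqrt k-w_0/2.$$
Define the cone
$$\mathcal C=\big\{(x,y)\in\mathbb R^k\times\mathbb R:\ \langle u,x\rangle\le\beta y/\sqrt k\ \text{ for all }u\in U_1\big\}.$$
It contains the points $(ru,r\sqrt k)$ with $u\in U_0$. For $u\in U_1$, the constraint indexed by $u$ shows that the distance from $(ru,r\sqrt k)$ to $\mathcal C$ is at least
$$\frac{r(1-\beta)}{\sqrt{1+1/k}}\ge\kappa\frac{d-1}{\sqrt d}-\frac{w_0}2\ge\kappa\sqrt d-1-\frac{w_0}2.$$
A common last coordinate does not change the total variation distance, so (6.1) applies. Since $\mathcal C$ is a cone, (2.1) extends the bound to all $n$. $\square$

#### 6.2.3. Proof of Theorem 3.4

Write $L=\ln d$ and $x_+=\max(x,0)$. Note that $\operatorname{dist}(\mu,\mathcal C_{\mathrm O})^2=\sum_i(\mu_i)_+^2$.

**1. A one-sided surrogate.** Let $\lambda=(L/9)^{3/2}$ and consider the entire function
$$G(z)=\sum_{k\ge0}\frac{(\lambda z)^k}{(2k)!}=\cosh\sqrt{\lambda z}.$$
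For $x\le0$ we have $G(x)=\cos\sqrt{\lambda|x|}\in[-1,1]$. For $x\ge0$ we have $G(x)\ge\lambda^2x^2/24$.

Let $Z,Z'$ be independent standard normal variables and $\zeta=Z+\mathrm iZ'$. Define $f(x)=\mathbb EG(x+\mathrm iZ')$, which is real by symmetry. For real $x$,
$$\big(\operatorname{Re}\sqrt{x+\zeta}\big)^2=\tfrac12\big(|x+\zeta|+\operatorname{Re}(x+\zeta)\big)\le x_++|\zeta|.$$
By Young's inequality with exponents $4$ and $4/3$, it follows that
$$|G(x+\zeta)|^2\le\exp\big(2\sqrt{\lambda x_+}+2\sqrt{\lambda|\zeta|}\big)\le\exp\big(2\sqrt{\lambda x_+}+2\lambda^{2/3}+|\zeta|^2/4\big).$$
Now $\mathbb Ee^{|\zeta|^2/4}=2$, and the law of $\zeta$ is rotation invariant. The mean value property and Jensen's inequality therefore give, for all $x\le3\sqrt L$,
$$\mathbb Ef(x+Z)=G(x),\qquad\mathbb Ef(x+Z)^2\le2e^{2L/3+2L/9}=2d^{8/9}.\tag{6.7}$$

**2. Upper bound.** Let $T=\sum_if(X_i)$, and reject if $T\ge2d$ or $\max_iX_i\ge2\sqrt L$. Whenever $\max_i\mu_i\le3\sqrt L$, (6.7) and Chebyshev's inequality yield
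$$\mathbb P_\mu(|T-\mathbb ET|\ge d)\le2d^{-1/9}.$$
If $\mu\in\mathcal C_{\mathrm O}$, then $\mathbb ET\le d$. The type-I error is thus at most $2d^{-1/9}+de^{-2L}\le3d^{-1/9}$.

Now let $\mu\in\mathcal A_\rho$ with $\rho=\sqrt{96d}/\lambda\le265\sqrt d/L^{3/2}$. If some $\mu_i>3\sqrt L$, the test accepts with probability at most $e^{-L/2}=d^{-1/2}$. Otherwise
$$\mathbb ET\ge-d+\lambda^2\rho^2/24=3d,$$
and it accepts with probability at most $2d^{-1/9}$. The total error is at most $5d^{-1/9}\le\eta$.

**3. Lower bound.** Let $M=\lceil3L\rceil$, $b=\sqrt{M/(4e)}$ and $u=b/M^2$. Consider the nodes
$$x_j=-\tfrac b2\big(1-\cos(j\pi/M)\big)\in[-b,0],\qquad0\le j\le M.$$
Let $\ell_j$ be the Lagrange weights at $u$, so that $p(u)=\sum_j\ell_jp(x_j)$ for all polynomials $p$ of degree at most $M$. Then $\sum_j\ell_j=1$, and $\ell_j$ has sign $(-1)^j$ because $u>x_0>\dots>x_M$. Taking $p(x)=T_M(1+2x/b)$, with $T_M$ the Chebyshev polynomial, gives
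$$\sum_j|\ell_j|=T_M(1+2/M^2)\le T_M(\cosh(2/M))=\cosh2<4.$$
Put $A=\sum_j(\ell_j)_+=\frac12(1+\sum_j|\ell_j|)\le5/2$. The probability measures
$$\nu_0=\frac1A\sum_j(\ell_j)_+\delta_{x_j},\qquad\nu_1=\frac1A\Big(\delta_u+\sum_j(-\ell_j)_+\delta_{x_j}\Big)$$
share their first $M$ moments, and $\nu_1(\{u\})\ge2/5$.

Let $\Delta_k$ be the difference of their $k$-th moments, so that $|\Delta_k|\le2b^k$. With $H_k$ the Hermite polynomials, $e^{xZ-x^2/2}=\sum_kx^kH_k(Z)/k!$ and $\mathbb EH_k(Z)H_l(Z)=k!\,\mathbf 1\{k=l\}$. Also $b^{2k}/k!\le(eb^2/k)^k\le4^{-k}$ for $k>M$. In dimension one this gives
$$\mathrm{TV}(\mathbb P_{\nu_0},\mathbb P_{\nu_1})=\frac12\,\mathbb E\Big|\sum_{k>M}\frac{\Delta_kH_k(Z)}{k!}\Big|\le\Big(\sum_{k>M}\frac{b^{2k}}{k!}\Big)^{1/2}\le2^{-M}\le d^{-2}.$$
The mixtures under $\nu_0^{\otimes d}$ and $\nu_1^{\otimes d}$ are therefore at distance at most $1/d$.

Condition $\nu_1^{\otimes d}$ on having at least $d/5$ coordinates equal to $u$. By Hoeffding's inequality, this adds at most $e^{-2d/25}$ to the distance. For $d$ large in terms of $\eta$, (6.1) gives
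$$\rho^*(\mathcal C_{\mathrm O})\ge u\sqrt{d/5}\gtrsim\sqrt d/L^{3/2}.$$
For the finitely many remaining $d\ge2$, both $\sqrt d/L^{3/2}$ and $\rho^*(\mathcal C_{\mathrm O})$ are of order one, by (2.2) and Theorem 3.1. $\square$

### 6.3. Proofs for Section 4

#### 6.3.1. Proof of Theorem 4.2

The set $K=\{z:\overline B(z,R)\subseteq\mathcal C\}$ is nonempty, closed and convex, and $K+\overline B(0,R)\subseteq\mathcal C$. By (6.4), it suffices to prove the reverse inclusion.

Let $x\in\mathcal C$, let $y\in\partial\mathcal C$ be a nearest boundary point, and put $t=\|x-y\|$. Then $\overline B(x,t)\subseteq\mathcal C$, so $x\in K$ if $t\ge R$.

Suppose $t<R$, and let $u$ be an outer unit normal of $\mathcal C$ at $y$. Any ball in $\mathcal C$ that contains $y$ is tangent to the corresponding supporting hyperplane. Hence $x=y-tu$, and the ball from Definition 4.1 has centre $y-Ru\in K$. This centre is within distance $R$ of $x$. $\square$

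#### 6.3.2. Proof of Theorem 4.3

If $d=1$ or $R>d$, then $\psi_R\le1/2$ and the lower bound is vacuous, so a ball of radius $R$ will do. Otherwise, apply Lemma 6.3 with $r=R+\sqrt{R^2+d}\le3d$, and set
$$\mathcal C=(r-R)\operatorname{conv}(U_0)+\overline B(0,R).$$
This set is $R$-rounded and contains $rU_0$. For $u\in U_1$ and $x\in\mathcal C$ we have $\langle u,x\rangle\le(r-R)\beta+R$. Thus $\operatorname{dist}(ru,\mathcal C)\ge(r-R)(1-\beta)$.

Our choice of $r$ gives $d+r^2=2r(r-R)$ and $d/(2r)=\psi_R\le\sqrt d/2$. Using (6.1) and $1-\beta\ge(1-\beta^2)/2$, we conclude that
$$\rho^*(\mathcal C)\ge\frac{(r-R)\,d}{2(d+r^2)}\Big(1-\frac{w_0}{\sqrt d}\Big)=\frac{\psi_R}2\Big(1-\frac{w_0}{\sqrt d}\Big)\ge\frac{\psi_R}2-\frac{w_0}4.\qquad\square$$

### 6.4. Proofs for Section 5

#### 6.4.1. Proof of Theorem 5.1

**1. Construction and lower bound.** Put
$$\gamma=\delta/8,\qquad\beta=\gamma^2/2,\qquad r=(1-\gamma)\beta\sqrt d.$$
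By Lemma 6.1, there is a set $U$ of exactly $\lceil e^{(d-1)\beta^2/2}\rceil$ unit vectors with pairwise inner products at most $\beta$. Since $\frac d2\ln(1+r^2/d)\le(1-\gamma)^2\beta^2d/2$, Lemma 6.2 applies for large $d$ and yields $U_0,U_1$.

For $a>0$ and nonempty $V\subseteq U$, define
$$\mathcal D(a,V)=\{x:\ \|x\|\le a,\ \langle u,x\rangle\le(1-\gamma)a\text{ for all }u\in V\}.$$
Fix $u_0\in U_0$ and $u_1\in U_1$, and let $\mathcal C=\mathcal D(r,U_1)$ and $\mathcal C'=\mathcal D(r,\{u_1\})$. Then $rU_0\subset\mathcal C$, while every point of $rU_1$ has distance at least $\gamma r$ from $\mathcal C$. By (6.1), $\rho^*(\mathcal C)\ge\gamma r$. This is statement 1 with $c=\gamma(1-\gamma)\beta$.

**2. Upper bounds.** We claim that $\rho^*(\mathcal D(a,V))$ is bounded in terms of $\delta$ and $\eta$ whenever
$$a\ge r\qquad\text{and}\qquad(1-2\gamma)a\ge\sqrt{2\ln|V|}.\tag{6.8}$$
Condition (6.8) holds trivially for $\mathcal C'$. It also holds for $(1+\delta)\mathcal C=\mathcal D((1+8\gamma)r,U_1)$ when $d$ is large. Indeed, $2\ln|U|\le\beta^2d+2\ln2$, and $(1-2\gamma)(1+8\gamma)(1-\gamma)\ge1+2\gamma$ for $\gamma\le1/8$.

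To prove the claim, let $t>0$ and reject if
$$\|X\|\ge\sqrt{a^2+d}+t\qquad\text{or}\qquad\max_{u\in V}\langle u,X\rangle\ge(1-\gamma)a+t.$$

Let $\mu\in\mathcal D(a,V)$, $J=\{u\in V:\langle u,\mu\rangle>\gamma a\}$ and $k=|J|$. Then
$$k\gamma a\le\Big\langle\sum_{u\in J}u,\mu\Big\rangle\le a\sqrt{k+\beta k^2},$$
which gives $k\le2/\gamma^2$. Each $u\in J$ causes a rejection with probability at most $e^{-t^2/2}$. By (6.8), each $u\in V\setminus J$ does so with probability at most
$$e^{-((1-2\gamma)a+t)^2/2}\le e^{-t^2/2}/|V|.$$
Applying (6.2) to $\|X\|$, we see that the type-I error is at most $2/t^2+(1+2/\gamma^2)e^{-t^2/2}$.

Now let $\mu$ have distance at least $\rho=3t\sqrt{1+d/r^2}$ from $\mathcal D(a,V)$, and put
$$g=\max\Big(\frac{\|\mu\|}a,\ \max_{u\in V}\frac{\langle u,\mu\rangle}{(1-\gamma)a}\Big)>1.$$
Since $\mu/g\in\mathcal D(a,V)$, we have $\rho\le\|\mu\|(1-1/g)\le a(g-1)$. This leaves two cases.

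- If $\|\mu\|\ge a+\rho$, then convexity gives $\sqrt{\|\mu\|^2+d}\ge\sqrt{a^2+d}+\rho a/\sqrt{a^2+d}\ge\sqrt{a^2+d}+2t$.
- Otherwise, some $u\in V$ has $\langle u,\mu\rangle\ge(1-\gamma)(a+\rho)\ge(1-\gamma)a+2t$.

The type-II error is thus at most $\max(2/t^2,e^{-t^2/2})$. A choice of $t$ depending only on $\delta$ and $\eta$ makes the total error at most $\eta$. Since $d/r^2$ depends only on $\delta$, the claim follows.

**3. Local congruence.** Both bodies arise from $\overline B(0,r)$ by removing caps
$$\Gamma_u=\{x:\|x\|\le r,\ \langle u,x\rangle>(1-\gamma)r\},\qquad u\in U_1.$$
Each point of $\Gamma_u$ is within $\sqrt{2\gamma}\,r\le r/2$ of $ru$. Distinct points of $rU$ are at least $\sqrt{2(1-\beta)}\,r\ge1.4\,r$ apart. Hence an open ball of radius $r/5$ meets at most one of these caps.

A ball $B(\theta u_0,r/5)$ with $\theta\ge0$ meets none of them. Indeed, if it contains a point $y$ with $\|y\|\le r$, then $\theta\le6r/5$, and $\langle u,y\rangle\le\beta\theta+r/5<(1-\gamma)r$ for all $u\in U_1$.

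Now take either body and a ball $B(x,r/5)$. If the ball meets a cap $\Gamma_u$ removed from that body, let $G$ be an orthogonal map with $Gu=u_1$. Otherwise, let $G$ be an orthogonal map with $Gx=\|x\|u_0$. In both cases, $G$ carries the part of the body in $B(x,r/5)$ onto
$$\mathcal C\cap B(Gx,r/5)=\mathcal C'\cap B(Gx,r/5).$$
Since $c\sqrt d=\gamma r\le r/5$, this completes the proof of statement 3. $\square$

#### 6.4.2. Proof of Corollary 5.2

Take the bodies of Theorem 5.1 with $\delta=1$. Let $\mathcal C''=\mathcal C'$ in the first case and $\mathcal C''=2\mathcal C$ in the second. Then
$$c\sqrt d\le\rho^*(\mathcal C)\le\Lambda F(\mathcal C)\lesssim\Lambda F(\mathcal C'')\le\Lambda^2\rho^*(\mathcal C'')\le\Lambda^2w.\qquad\square$$
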